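\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\bC{\mathbb C}
\def\bP{\mathbb P}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\one{\mathbf 1}

\begin{document}

\title{Inducing countable Lebesgue spectrum: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Abdedou, Fayad and Thouvenot that every ergodic system has a first return map with countable Lebesgue spectrum.
\end{abstract}

\maketitle

\section{Introduction}

By a dynamical system $(T,X,\mu)$ we mean an invertible measure preserving map of a standard probability space without atoms. (An ergodic map with an atom is a finite cycle.) A set $A\subset X$ of positive measure carries the induced system $(T_A,A,\mu_A)$, where $T_A$ sends a point to its first return to $A$ and $\mu_A$ is the normalized restriction of $\mu$. This system is ergodic when $T$ is.

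Let $\lambda$ be the Lebesgue probability measure on $\T=\{z\in\bC:|z|=1\}$. A system has \emph{pure Lebesgue spectrum with infinite multiplicity} if its Koopman operator $f\mapsto f\circ T$, on the space $L^2_0$ of functions of mean zero, is unitarily equivalent to multiplication by $z$ on $\bigoplus_1^\infty L^2(\T,\lambda)$.

Friedman and Ornstein \cite{FO} proved that an ergodic system always induces a mixing one, and De La Rue \cite{delarue} that it induces one whose maximal spectral type is $\lambda$. The question of the multiplicity (see \cite[Section 9]{KL}) was settled by Abdedou, Fayad and Thouvenot \cite{AFT}. The purpose of this note is to give a simpler proof of their theorem.

\begin{Main}\label{main}
Let $(T,X,\mu)$ be ergodic and let $0<\eps<1$. There is a set $A$ with $\mu(A)>1-\eps$ such that $(T_A,A,\mu_A)$ has pure Lebesgue spectrum with infinite multiplicity.
\end{Main}

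The proof in \cite{AFT} takes two propositions from \cite{delarue} and uses them in an induction that controls a growing array of spectral densities along a sequence of induced systems. Here $A$ is defined with parameters fixed in advance, without reference to any spectral measure. We then compare $T_A$ with a Bernoulli thinning of the orbits of $T$. This one comparison gives both the spectral type and the multiplicity. The tools are Rokhlin's lemma, Kac's lemma and the spectral theorem. No result of \cite{AFT} or \cite{delarue} is used, so De La Rue's theorem is reproved as well. The ideas borrowed from these and other papers are credited in Section \ref{sec.prelim}.

\section{Notations, Definitions and Preliminaries}\label{sec.prelim}

\subsection{Correlations of an induced map}

Let $(R,Y,\nu)$ be a system, ergodic or not, and let $\nu(B)>0$. Let $Vf=f\circ R_B$ act on $L^2(B,\nu)$; we do not normalize the measure. For bounded functions $f,g$ and $n\in\Z$, we write the correlations of $f,g$ and those of their coboundaries as
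\begin{align}
c_{f,g}(n)&=\langle V^nf,g\rangle,\notag\\
\gamma_{f,g}(n)&=\langle V^n(f-Vf),g-Vg\rangle=2c_{f,g}(n)-c_{f,g}(n-1)-c_{f,g}(n+1).\label{eq.gamma}
\end{align}
We have $c_{f,g}(-n)=\overline{c_{g,f}(n)}$, and likewise for $\gamma$. It will therefore be enough to prove our estimates for $n\geq0$.

Let $r_n$ be the $n$-th return time to $B$, with $r_0=0$. Kac's lemma gives $\int_Br_1\,d\nu\leq1$. Since $R_B$ preserves $\nu$ on $B$, we get $\int_Br_n\,d\nu\leq n$, and so
\begin{equation}\label{eq.kac}
\nu\{y\in B: r_n(y)>L\}\leq n/L.
\end{equation}

\subsection{Criterion for Lebesgue spectrum with infinite multiplicity}

The next lemma is a form of the criterion of Fayad, Forni and Kanigowski \cite[Section 6]{FFK}; a similar one appears in \cite{AFT}. We will also check it in the manner of \cite{FFK}, by prescribing correlations on a long time interval and using their decay outside it.

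\begin{lemma}\label{lem.crit}
Let $V$ be a unitary operator with absolutely continuous spectrum on a separable Hilbert space. Define the densities $w(u,v)\in L^1(\lambda)$ by
$$\langle V^nu,v\rangle=\int_\T z^n\,w(u,v)\,d\lambda,\qquad n\in\Z.$$
Let $\varphi\in L^2(\lambda)$ be positive almost everywhere. Suppose that for each $m\geq1$ there are sequences of vectors $(v_{k,1})_k,\dots,(v_{k,m})_k$ such that
$$\lim_{k\to\infty}\|w(v_{k,a},v_{k,b})-\delta_{ab}\,\varphi\|_{L^2(\lambda)}=0,\qquad 1\leq a,b\leq m.$$
Then $V$ has pure Lebesgue spectrum with infinite multiplicity.
\end{lemma}

\begin{proof}
By the spectral theorem, $V$ is multiplication by $z$ on $\bigoplus_{l\geq1}L^2(C_l,\lambda)$ for some sets $\T\supset C_1\supset C_2\supset\cdots$. In these coordinates $w(u,v)=\sum_l u^l\,\overline{v^l}$. For almost every $z\notin C_m$, the matrix $\big(w(v_{k,a},v_{k,b})(z)\big)_{a,b}$ is thus the Gram matrix of $m$ vectors in $\bC^{m-1}$, and its determinant is zero. Along a subsequence, this determinant tends almost everywhere to $\varphi^m>0$. Hence $\lambda(C_m)=1$ for every $m$.
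\end{proof}

\subsection{Bernoulli thinning}

De La Rue \cite{delarue} smooths spectral measures by skipping points of an orbit at random, using the skew products of Meilijson \cite{meilijson}. We keep the idea of random skips, but take from it only a bound on correlations. For coboundaries this bound does not depend on the system, which is why our parameters can be fixed in advance. Estimates of this kind for convex combinations of powers of an operator are classical (compare \cite{FW}). Coboundaries are used to get square summable correlations in \cite{FU,FFK}.

\begin{lemma}\label{lem.thin}
Let $(S,\Omega,\bP)$ be a system and $G\subset\Omega$ a set of measure $p=1-q\in(0,1)$ such that the sets $S^{-i}G$, $i\in\Z$, are independent. Let $D\subset X$ have positive measure. Let $f,g$ be functions of modulus at most $1$ on $X\times\Omega$ that depend only on $x\in X$. Then the map induced by $T\times S$ on $D\times G$ satisfies
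$$|\gamma_{f,g}(n)|\leq\frac{2}{qn},\qquad n\geq1.$$
\end{lemma}

\begin{proof}
Fix $x\in D$, with return times $0=r_0<r_1<\cdots$ to $D$. The events $\{S^{r_l}\omega\in G\}$, $l\geq0$, are independent and have probability $p$. The forward orbit of $(x,\omega)$ is in $D\times G$ exactly at those times $r_l$ for which the event occurs. The gaps between successive such indices $l$ are independent, and equal $j\geq1$ with probability $pq^{j-1}$. So, if $U$ is the Koopman operator of $T_D$ on $L^2(D,\mu)$, we have for $n\geq0$
$$c_{f,g}(n)=p\,\langle\beta(U)^nf,g\rangle,\qquad\text{where}\quad \beta(z)=\sum_{j\geq1}pq^{j-1}z^j=\frac{pz}{1-qz}.$$
By \eqref{eq.gamma} and the spectral theorem, $|\gamma_{f,g}(n)|\leq\sup_\T|\beta|^{n-1}|1-\beta|^2$ for $n\geq1$.

On $\T$ we have $1-\beta=(1-z)/(1-qz)$ and $|1-qz|^2=p^2+q|1-z|^2$. Therefore
$$|\beta|^2+q|1-\beta|^2=1.$$
With $t=|\beta|\in[0,1]$, this gives
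\[
q\,|\beta|^{n-1}|1-\beta|^2=t^{n-1}(1-t^2)\leq 2t^{n-1}(1-t)\leq\frac{2(1-t^n)}{n}\leq\frac2n.\qedhere
\]
\end{proof}

\subsection{Adding one almost independent function}

From now on $T$ is ergodic. For a function $\xi$ on $X$, put
$$\xi^{[L]}=(\xi,\xi\circ T,\dots,\xi\circ T^L).$$
We write $\cL(Z)$ for the law of a random variable $Z$, and
$$\|\kappa-\kappa'\|=\sup_{|\Psi|\leq1}\Big|\int\Psi\,d\kappa-\int\Psi\,d\kappa'\Big|$$
for the total variation distance between two laws. This distance does not increase when both laws are pushed forward by the same map, or multiplied by the same probability measure.

The following use of Rokhlin towers is standard. It serves in \cite{AFT} to produce almost orthogonal functions. Kosloff and Voln\'y \cite[Proposition 2]{KV} prove the statement with $\eta=0$ and iterate it much as we do below. We only need the easy version.

\begin{lemma}\label{lem.add}
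Let $Z$ be a measurable function on $X$ with finitely many values, $F$ a nonempty finite set, $L\geq1$ and $0<\eta<1$. Let $u$ be the uniform law on $F^{L+1}$. There is a measurable $\xi:X\to F$ such that
$$\|\cL(Z,\xi^{[L]})-\cL(Z)\otimes u\|\leq\eta.$$
\end{lemma}

\begin{proof}
Take $h>4L/\eta$. Rokhlin's lemma gives disjoint sets $B,TB,\dots,T^{h-1}B$ of total measure at least $1-\eta/4$. Partition $B$ according to the value of $Z^{[h-1]}$. Cut each piece into $|F|^h$ parts of equal measure, labelled by the words $(s_0,\dots,s_{h-1})\in F^h$. For $x$ in a part labelled $s$, set $\xi(T^ix)=s_i$. Outside the tower let $\xi$ be constant.

Conditionally on any level $T^iB$ with $i<h-L$, the word $\xi^{[L]}$ is uniform and independent of $Z$. These levels have total measure at least $1-\eta/2$. The two laws in the statement therefore dominate a common measure of mass at least $1-\eta/2$, and their distance is at most $\eta$.
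\end{proof}

\section{Inducing a system with square summable correlations}

\subsection{The construction}

Fix $K\geq2$ with $\sum_{k\geq K}(k^{-2}+4^{-k})<\eps$, and a sequence of sets $(E_j)_{j\geq1}$ that is dense in the measure algebra of $X$. For $k\geq K$ let
$$F_k=\{0\}\cup\{z\in\bC:z^{k^2-1}=1\},$$
a set with $k^2$ elements. We choose functions $\xi_k:X\to F_k$ for $k=K,K+1,\dots$ in turn. Put
$$\pi_k=(\one_{E_1},\dots,\one_{E_k},\xi_K,\dots,\xi_{k-1}),$$
and let $\xi_k$ be given by Lemma \ref{lem.add} with $F=F_k$, $L=4^k$, $\eta=4^{-k}$ and $Z=\pi_k^{[L]}$. The set of Theorem \ref{main} is
$$A=\{x\in X:\ \xi_k(x)\neq0\text{ for all }k\geq K\}.$$
Since $\mu\{\xi_k=0\}\leq k^{-2}+4^{-k}$, we have $\mu(A)>1-\eps$.

Let $\cS_k$ be the set of functions of $\pi_k$ with modulus at most $1$. These sets increase with $k$, and the positive powers of $\xi_k$ belong to $\cS_{k+1}$. In the next statement, (a) comes from the zeros of the functions $\xi_k$, and (b) from their nonzero values.

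\begin{theorem}\label{thm.corr}
There are numbers $\alpha_k\to\mu(A)$ such that the correlations of $T_A$ satisfy the following for all $k\geq K$.
\begin{itemize}
\item[(a)] If $f,g\in\cS_k$ and $|n|\geq2^{k-1}$, then
$$|\gamma_{f,g}(n)|\leq\frac{2\log_2|n|+14}{|n|}.$$
\item[(b)] If $f=\xi_k^a$ and $g=\xi_k^b$ with integers $1\leq a,b<k^2-1$, and $|n|<2^k$, then
$$\Big|\gamma_{f,g}(n)-\delta_{ab}\,\alpha_k\int_\T z^n|1-z|^2\,d\lambda\Big|\leq12\cdot2^{-k}.$$
\end{itemize}
\end{theorem}

\subsection{Comparison with a random model}

Fix $k\geq K$. The $k$-th model keeps $T$ and $\pi_k$, and replaces all of $\xi_k,\xi_{k+1},\dots$ by independent noise. Let $S$ be the shift on $\Omega_k=\prod_{j\geq k}F_j^{\Z}$, with the measure $\bP$ under which the coordinates $\omega_j(i)$ are independent and uniform. The counterpart of $A$ is $D_k\times G_k$, where
$$D_k=\{x:\xi_j(x)\neq0\text{ for }K\leq j<k\},\qquad G_k=\{\omega:\omega_j(0)\neq0\text{ for all }j\geq k\}.$$
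The sets $D_k$ decrease to $A$. The sets $S^{-i}G_k$, $i\in\Z$, are independent, and
$$\bP(G_k)=\prod_{j\geq k}\Big(1-\frac1{j^2}\Big)=1-\frac1k.$$

Let $f=\Phi(\pi_k,\xi_k)$ and $g=\Phi'(\pi_k,\xi_k)$, where $|\Phi|,|\Phi'|\leq1$. Their counterparts on $X\times\Omega_k$ are $\Phi(\pi_k(x),\omega_k(0))$ and $\Phi'(\pi_k(x),\omega_k(0))$. We denote by $\tilde c_{f,g}$ and $\tilde\gamma_{f,g}$ the correlations of these counterparts, for the map induced by $T\times S$ on $D_k\times G_k$.

\begin{proposition}\label{prop.compare}
For such $f,g$ and for $|n|<2^k$, we have
$$|\gamma_{f,g}(n)-\tilde\gamma_{f,g}(n)|\leq12\cdot2^{-k}.$$
\end{proposition}

\subsection{Proof of Theorem \ref{thm.corr}}

We first deduce the theorem from the proposition.

\medskip
\noindent{\bf Part (a).} Let $n\geq2^{k-1}$. As the sets $\cS_k$ increase, we may enlarge $k$ so that $2^{k-1}\leq n<2^k$. In the $k$-th model the counterparts of $f,g$ depend only on $x$. Lemma \ref{lem.thin} with $q=1/k$ and Proposition \ref{prop.compare} give
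$$|\gamma_{f,g}(n)|\leq\frac{2k}n+12\cdot2^{-k}\leq\frac{2\log_2n+14}{n}.$$

\medskip
\noindent{\bf Part (b).} Let $\alpha_k=(1-1/k)\mu(D_k)$ be the measure of $D_k\times G_k$. Then $\alpha_k\to\mu(A)$. The counterparts of $f,g$ in the $k$-th model are $\omega_k(0)^a$ and $\omega_k(0)^b$.

Condition on $x$ and on the set of pairs $(j,i)$ with $\omega_j(i)=0$. This determines the times at which the orbit of $(x,\omega)$ is in $D_k\times G_k$. The values of $\omega_k$ at these times are conditionally independent and uniform on the $(k^2-1)$-th roots of unity. For such a random root $\zeta$ we have $\mathbb E(\zeta^a)=0$ and $\mathbb E(\zeta^a\overline{\zeta^b})=\delta_{ab}$. Hence $\tilde c_{f,g}(0)=\delta_{ab}\alpha_k$, and $\tilde c_{f,g}(n)=0$ for $n\neq0$. By \eqref{eq.gamma},
$$\tilde\gamma_{f,g}(n)=\delta_{ab}\,\alpha_k\int_\T z^n|1-z|^2\,d\lambda,$$
and Proposition \ref{prop.compare} gives (b). \hfill$\Box$

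\subsection{Proof of Proposition \ref{prop.compare}}

Put $L=4^k$.

\medskip
\noindent{\bf Step 1. Comparing the laws up to time $L$.} Consider the random sequence
$$\Theta=(\pi_k^{[L]},\xi_k^{[L]},\xi_{k+1}^{[L]},\dots)$$
on $X$. Define $\tilde\Theta$ on $X\times\Omega_k$ by replacing each $\xi_j^{[L]}$, $j\geq k$, with $(\omega_j(0),\dots,\omega_j(L))$. If $u_j$ is the uniform law on $F_j^{L+1}$, then
$$\cL(\tilde\Theta)=\cL(\pi_k^{[L]})\otimes u_k\otimes u_{k+1}\otimes\cdots.$$

For $j\geq k$ let $\Theta_j=(\pi_k^{[L]},\xi_k^{[L]},\dots,\xi_{j-1}^{[L]})$. This is a function of $\pi_j^{[4^j]}$, and $\xi_j^{[L]}$ is an initial segment of $\xi_j^{[4^j]}$. The choice of $\xi_j$ therefore gives
$$\|\cL(\Theta_{j+1})-\cL(\Theta_j)\otimes u_j\|\leq4^{-j}.$$
By the triangle inequality, for every $j\geq k$,
$$\|\cL(\Theta_{j+1})-\cL(\pi_k^{[L]})\otimes u_k\otimes\dots\otimes u_j\|\leq4^{-k}+\dots+4^{-j}\leq2^{-k}.$$
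Any measurable function of modulus at most $1$ is a limit, in $L^1(\cL(\Theta)+\cL(\tilde\Theta))$, of such functions that depend on finitely many coordinates. Thus
\begin{equation}\label{eq.tv}
\|\cL(\Theta)-\cL(\tilde\Theta)\|\leq2^{-k}.
\end{equation}

\medskip
\noindent{\bf Step 2. Discarding late returns.} Let $0\leq n\leq2^k$, and let $r_n$ be the $n$-th return time to $A$. For each $0\leq i\leq L$, one can read from $\Theta(x)$ the values $f(T^ix)$ and $g(T^ix)$. One can also read whether $T^ix\in A$, by checking that the entries $\xi_j(T^ix)$, $j\geq K$, are all nonzero. This defines a measurable function $\Psi$ with $|\Psi|\leq1$ such that
$$\Psi(\Theta(x))=\begin{cases}f(T_A^nx)\,\overline{g(x)}&\text{if $x\in A$ and $r_n(x)\leq L$},\\ 0&\text{otherwise.}\end{cases}$$
The same rule, applied to $\tilde\Theta$, reads the values of the counterparts of $f,g$ and the visits to $D_k\times G_k$. So $\Psi(\tilde\Theta)$ is the corresponding expression in the model.

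By \eqref{eq.kac}, applied in each of the two systems, the integral of $\Psi(\Theta)$ is within $n/L$ of $c_{f,g}(n)$, and the integral of $\Psi(\tilde\Theta)$ is within $n/L$ of $\tilde c_{f,g}(n)$. Since $n/L\leq2^{-k}$, it follows from \eqref{eq.tv} that
$$|c_{f,g}(n)-\tilde c_{f,g}(n)|\leq3\cdot2^{-k}.$$
Exchanging $f$ and $g$ extends this to $|n|\leq2^k$. The proposition now follows from \eqref{eq.gamma}. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

Let $V$ be the Koopman operator of $T_A$ on $L^2(A,\mu)$. Normalizing the measure does not change its spectral type or multiplicity. All functions are now restricted to $A$.

\medskip
\noindent{\bf Absolute continuity.} By Theorem \ref{thm.corr}(a), the spectral measure of $(I-V)\one_{E_j}$ has square summable Fourier coefficients, so it is absolutely continuous. The functions $\one_{E_j}$ span a dense subspace of $L^2(A,\mu)$. Since $T_A$ is ergodic, the range of $I-V$ is dense in $L^2_0(A,\mu)$. Hence the vectors $(I-V)\one_{E_j}$ span a dense subspace of $L^2_0(A,\mu)$. The vectors with absolutely continuous spectral measure form a closed subspace, so $V$ has absolutely continuous spectrum on $L^2_0(A,\mu)$.

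\medskip
\noindent{\bf Lebesgue type and infinite multiplicity.} Fix $m\geq1$. For $k\geq K$ with $k^2-1>m$, put
$$v_{k,a}=(I-V)\xi_k^a,\qquad 1\leq a\leq m.$$
We use Theorem \ref{thm.corr}(b) for $|n|<2^k$. For $|n|\geq2^k$ we use Theorem \ref{thm.corr}(a), which applies because $\xi_k^a\in\cS_{k+1}$; the Fourier coefficients of $|1-z|^2$ vanish in this range. Parseval's identity gives
$$\big\|w(v_{k,a},v_{k,b})-\delta_{ab}\,\alpha_k|1-z|^2\big\|_{L^2(\lambda)}^2\leq 288\cdot2^{-k}+2\sum_{n\geq2^k}\Big(\frac{2\log_2n+14}{n}\Big)^2.$$
The right side tends to $0$ as $k\to\infty$, and $\alpha_k\to\mu(A)$. Lemma \ref{lem.crit}, applied on $L^2_0(A,\mu)$ with $\varphi(z)=\mu(A)|1-z|^2$, proves Theorem \ref{main}. \hfill$\Box$

\end{document}
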